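\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
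\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Moduli of del Pezzo fibrations]{Rationality of moduli spaces of del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{height} of a del Pezzo fibration $X \to \mbP^1$ is the number $K_{X/\mbP^1}^3$.
We prove that, in each degree $d \le 4$, the balanced component of the moduli space of del Pezzo fibrations is rational for all even heights above an explicit bound.
The proof also applies to unbalanced splitting types, and to fibrations in plane curves, quartic K3 surfaces and quintic $3$-folds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

The ground field is $\mbC$.
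A \textit{del Pezzo fibration} of degree $d$ is a morphism $\pi \colon X \to \mbP^1$ from a smooth projective $3$-fold whose fibers are del Pezzo surfaces of degree $d$ with at worst Du Val singularities.
An isomorphism of fibrations is allowed to act on the base.
We assume that $d \le 4$, which is the range where $X$ can be nonrational (see \cite{Alexeev}, \cite{Pukhlikov}).

The basic discrete invariant of $\pi$ is its \textit{height}
\[
h := K_{X/\mbP^1}^3.
\]
A finer one is the splitting type of the bundle $E := \pi_* \mcO_X (-K_{X/\mbP^1})$ together with, when $d = 4$, that of the rank $2$ bundle $F \subset \Sym^2 E$ of quadrics containing the fibers.
We call $\pi$ \textit{balanced} if, in each of these bundles, the degrees of the summands differ by at most $1$.
This is an open condition in families.
The balanced fibrations of degree $d$ and large even height $h$ form one irreducible family, and so they define a component $\mcM_{d, h}$ of the moduli space.
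We consider it up to birational equivalence (see Section~\ref{sec:models}).

The variety $\mcM_{d, h}$ is unirational by construction, and the problem is to decide whether it is rational.
For fibrations of smaller relative dimension this problem has a long history.
It starts with the rationality of the moduli spaces of hyperelliptic curves, due to Katsylo and Bogomolov \cite{Katsylo}, \cite{BK}.
The results closest to ours are the following.

\begin{Thm}[{Shepherd-Barron \cite{SB}, Ma \cite{Ma1}, \cite{Ma2}}]
The moduli space of trigonal curves of genus $g \ge 5$ is rational.
\end{Thm}

\begin{Thm}[{Lejarraga \cite{Lejarraga}}]
The moduli spaces of Weierstrass elliptic fibrations over $\mbP^1$ are rational.
\end{Thm}

In relative dimension $2$, the moduli spaces of quartic del Pezzo fibrations of given height were studied by Hassett--Tschinkel \cite{HT} and Hassett--Kresch--Tschinkel \cite{HKT}, who gave constructions and proved irreducibility results.
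We know of no earlier rationality theorem covering infinitely many heights in any degree $d \le 4$.
Our main result covers all but finitely many.

\begin{Thm} \label{thm:main}
The moduli space $\mcM_{d, h}$ is rational for every even $h$ in the following ranges.
\begin{itemize}
\item $d = 1$ and $h \ge 20$.
\item $d = 2$ and $h \ge 80$.
\item $d = 3$ and $h \ge 322$.
\item $d = 4$ and $h \ge 1302$.
\end{itemize}
\end{Thm}

In fact we prove rationality for every splitting type, however unbalanced, for which the coefficients of the equations of $X$ have degree at least $63$ (Theorem~\ref{thm:main2}).
The fibers do not have to be Fano either.

\begin{Thm} \label{thm:hyp}
Let $n, \ell \ge 3$ with $(n, \ell) \ne (3, 3)$.
Let $E$ be a bundle of rank $n$ and $M$ a line bundle on $\mbP^1$ such that every summand of $\Sym^{\ell} E \otimes M$ has degree at least
\[
\max \left\{ \binom{n + \ell - 1}{\ell} + 4, \ 3 n^2 + 7 \right\}.
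\]
Then the space of divisors in $|\mcO_{\mbP (E)} (\ell) \otimes M|$, modulo automorphisms of the fibration $\mbP (E) \to \mbP^1$, is rational in each of the following cases.
\begin{enumerate}
\item No prime divides both $\ell$ and all the multiplicities of the summands of $E$.
\item $n = 3$ or $n = 5$.
\item $n = 4$ and $4 \mid \ell$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Theorem~\ref{thm:main} falls short of a complete answer in two respects.
Finitely many heights remain in each degree, and we have not tried to optimize the bounds.
We also say nothing about splitting types for which some coefficient has small or negative degree, and these might give further components of the moduli space.
\end{Rem}

Let us describe the difficulty and the plan of the paper.
Each of our spaces is a quotient $V/\Gamma$ of a linear representation, and it is not hard to see that it is stably rational.
The extra variables then have to be cancelled.
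The usual way to do this is to split off a subrepresentation by the no-name lemma.
But $V$ can be irreducible, and when it is not, the group $\Gamma$ is usually nonreductive, with dimension that is unbounded as the splitting type varies.

We deal with both cases by viewing $V$ birationally as a vector bundle over a Grassmannian of binary forms.
Ma \cite{Ma3} used this kind of fibration for representations of $\SL_2 \times \SL_2$.
Over the Grassmannian there are many invariant subbundles, and a general one takes the place of a subrepresentation.
Miyata's theorem disposes of the unipotent radical without using any variables, and this makes the bounds uniform.

Section~\ref{sec:prelim} sets up the quotients and proves a rationality criterion.
The criterion needs a subbundle and a small representation, which are constructed in Sections~\ref{sec:sub} and \ref{sec:small}, respectively.
Sections~\ref{sec:123} and \ref{sec:4} treat del Pezzo fibrations degree by degree, and Section~\ref{sec:hyp} proves Theorem~\ref{thm:hyp}.

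\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and basic definitions}

\subsubsection{Rational quotients}

Let a linear algebraic group $G$ act on a variety $Y$.
We write $Y/G$ for a variety with function field $\mbC (Y)^G$, and $\sim$ for birational equivalence.
By Rosenlicht's theorem, a dense open subset of $Y/G$ parametrizes the general orbits.
The action is \textit{generically free} if a general point has trivial stabilizer.
In this case there is an invariant dense open subset $Y^{\circ}$ which is a $G$-torsor over its quotient.

\begin{Lem}[{No-name lemma, cf.\ \cite{BK}, \cite{CGR}}] \label{lem:noname}
Suppose that $G$ acts generically freely on $Y$.
\begin{enumerate}
\item If $Z$ is an equivariant affine bundle of rank $s$ over an invariant dense open subset of $Y$, then $Z/G \sim Y/G \times \mbA^s$.
\item Through any point of an equivariant vector bundle over $Y^{\circ}$ there passes an equivariant rational section.
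\end{enumerate}
\end{Lem}

\begin{proof}
The bundles descend along the torsor, and the descended bundles are Zariski locally trivial.
\end{proof}

\begin{Thm}[{Miyata \cite{Miyata}}] \label{thm:miyata}
Let $W$ be a finite dimensional vector space over a field $K$, and let $G \subset \GL (W)$ be a group of triangular matrices.
Then $K (W)^G$ is purely transcendental over $K$.
\end{Thm}

In characteristic $0$ this applies to any linear action of a unipotent algebraic $K$-group, since its $K$-points are Zariski dense and can be simultaneously triangularized.

\begin{Def}
A \textit{good representation} of $G$ is a generically free representation $R$ such that $R/G$ is rational.
\end{Def}

For instance, $\mfsl_2^{\oplus 2}$ is a good representation of $\PGL_2$.
Its invariants are generated by the three entries of the Gram matrix.

\subsubsection{Bundles on the line} \label{sec:setting}

Put $S_m := H^0 (\mbP^1, \mcO (m))$.
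A bundle on $\mbP^1$ is semistable if all its summands have the same degree.
For a tuple $\bfE = (E_1, \dots, E_c)$ of bundles of ranks $n_1, \dots, n_c$, let $\Aut (\mbP^1, \bfE)$ be the group whose elements consist of an automorphism of $\mbP^1$ and a linear lift of it to each $E_i$.
This is a connected linear algebraic group, and it is an extension of $\PGL_2$ by $\prod \Aut (E_i)$.

Let $H = \prod \GL_{n_i}$, and let $\rho \colon H \to \GL (U)$ be a representation with central kernel.
We use the following notation throughout.
\begin{itemize}
\item $u := \dim U$ and $\delta := \dim \rho (H)$.
\item $\mcU$ is the bundle with fiber $U$ associated with $\bfE$, and $V := H^0 (\mbP^1, \mcU)$.
\item $\Gamma$ is the image of $\Aut (\mbP^1, \bfE)$ in $\Aut (\mbP^1, \mcU)$, and $\Gamma_0$ is the kernel of $\Gamma \to \PGL_2$.
\item $N \subset \Gamma_0$ is the unipotent radical of $\Gamma$, and $L := \Gamma/N$.
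\item $m \le m'$ are the smallest and the largest degree of a summand of $\mcU$.
\item $U^- \otimes \mcO (m)$ is the last quotient of the Harder--Narasimhan filtration of $\mcU$, and $U^+ \otimes \mcO (m')$ is its first subbundle.
\item $V^- := U^- \otimes S_m$ and $V^+ := U^+ \otimes S_{m'}$.
\end{itemize}
The group $N$ consists of the automorphisms that induce the identity on the Harder--Narasimhan graded pieces of all the $E_i$.
We have $\dim \Gamma_0/N \le \delta$.
The space $V^-$ is a quotient representation of $V$, and we write $v^-$ for the image of $v \in V$.
The space $V^+$ is a subrepresentation.
An element of $\Gamma$ acts on $V^{\pm}$ as the tensor product of an element of $\GL (U^{\pm})$ and a lift to $\SL_2$ of its image in $\PGL_2$.

\subsubsection{Anticanonical models} \label{sec:models}

Let $\pi \colon X \to \mbP^1$ be a del Pezzo fibration of degree $d$.
The bundle $E$ has rank $d + 1$, and we put $e := \deg E$.
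The description of the anticanonical ring of a Du Val del Pezzo surface holds in families (cf.\ \cite{Corti}, \cite{HT}), and adjunction determines the twists.
Thus $X$ is given by a section of a bundle $\mcU$ as follows.
\begin{itemize}
\item $d = 1$: $X$ has an equation $y^2 = x^3 + f x + g$, where $(f, g)$ is a section of
\[
\mcU = (\Sym^4 E \otimes (\det E)^{-4}) \oplus (\Sym^6 E \otimes (\det E)^{-6}).
\]
\item $d = 2$: $X$ is a double cover of $\mbP (E)$, and its branch divisor is given by a section of $\mcU = \Sym^4 E \otimes (\det E)^{-2}$.
\item $d = 3$: $X \subset \mbP (E)$ is cut out by a section of $\mcU = \Sym^3 E \otimes (\det E)^{-1}$.
\item $d = 4$: $X \subset \mbP (E)$ is cut out by a section of $\mcU = \Sym^2 E \otimes F^{\vee}$, and $\deg F = e$.
\end{itemize}
In all four cases $h = - 2 e$.

Put $\bfE = (E)$ for $d \le 3$ and $\bfE = (E, F)$ for $d = 4$.
Suppose that $m \ge 0$.
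Then a general section of $\mcU$ defines a del Pezzo fibration, by Bertini's theorem and because the equations that do not define a Du Val surface have codimension at least $2$ in $U$.
The models are canonical, so two sections define isomorphic fibrations exactly when they lie in the same $\Gamma$-orbit.

\begin{Def}
The \textit{moduli space of del Pezzo fibrations of type} $\bfE$ is $\mcM_d (\bfE) := V/\Gamma$.
We write $\mcM_{d, h}$ for this space when $\bfE$ is balanced and $e = - h/2$.
\end{Def}

\begin{Thm} \label{thm:main2}
The variety $\mcM_d (\bfE)$ is rational whenever $m \ge m_d$, where
\[
(m_1, m_2, m_3, m_4) = (17, 24, 38, 63).
\]
\end{Thm}

For balanced $\bfE$ and $d = 1, 2, 3, 4$, the number $m$ is at least
\[
h - 2, \quad \frac{h - 8}{3}, \quad \frac{h - 18}{8}, \quad \frac{h - 42}{20},
\]
respectively.
Hence Theorem~\ref{thm:main2} implies Theorem~\ref{thm:main}.

\subsection{Framework of the proof of rationality}

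We return to the general setting of Section~\ref{sec:setting}, and from now on we assume that $m \ge u + 4$.
Put $u^- := \dim U^-$, and let $B := \Gr (u^-, S_m)$ be the Grassmannian of $u^-$-dimensional subspaces of $S_m$.
The group $\Gamma$ acts on $B$ through $\PGL_2$.
We define a $\Gamma$-equivariant vector bundle over $B$ by
\[
\mcV := \{\, (P, v) \in B \times V \mid v^- \in U^- \otimes P \,\}.
\]
A general tensor $v^-$ has rank $u^-$, and so it determines $P = P (v)$.
Hence $\mcV \to V$ is birational.

\begin{Lem} \label{lem:Bfree}
The action of $\PGL_2$ on $B$ is generically free.
\end{Lem}

\begin{proof}
Put $w = u^- (m + 1 - u^-) = \dim B$, so that $w \ge 5$.
The Wronskian is an equivariant morphism $B \to \mbP (S_w)$ given by linear forms in the Pl\"ucker coordinates.
It is therefore finite, and hence surjective.
A general set of $w \ge 5$ points on $\mbP^1$ has trivial stabilizer.
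\end{proof}

\begin{Def}
A $\Gamma$-invariant subbundle $\Lambda \subset \mcV$, defined over an invariant dense open subset of $B$, is \textit{removable} if $\Gamma$ acts generically freely on $\mcV/\Lambda$.
\end{Def}

\begin{Prop} \label{prop:crit}
Suppose that $L$ has a good representation $R$ and that $\mcV$ has a removable subbundle of rank at least $\dim R$.
Then $V/\Gamma$ is rational.
\end{Prop}

\begin{proof}
Let $\Lambda$ be the subbundle, let $\lambda$ be its rank, and put $\mcW = \mcV/\Lambda$.
Both $\mcV$ and $\mcW \times R$ are equivariant affine bundles over $\mcW$.
By Lemma~\ref{lem:noname}(1),
\[
V/\Gamma \sim \mcW/\Gamma \times \mbA^{\lambda} \sim (\mcW \times R)/\Gamma \times \mbA^{\lambda - \dim R}.
\]
So it suffices to show that $(\mcW \times R)/\Gamma$ is rational.
We identify $L$ with a Levi subgroup of $\Gamma$.

We first show that the field $K := \mbC (B \times R)^L$ is rational.
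By Lemma~\ref{lem:noname}(2), there is an $L$-equivariant rational map
\[
\beta \colon R \ratmap (V^-)^{\vee} = \Hom (S_m, (U^-)^{\vee})
\]
whose general value is surjective.
The pairs $(P, x)$ such that $P$ is a complement of $\ker \beta (x)$ form a dense open subset of $B \times R$.
This subset is an equivariant affine bundle over an open subset of $R$.
Hence $(B \times R)/L \sim R/L \times \mbA^{\dim B}$, which is rational.

Now we descend along the generic $L$-torsor of $B \times R$, which is a torsor over $K$.
The pull-back of $\mcW$ becomes a $K$-vector space $W_K$.
The group $N$ acts trivially on $B \times R$, and $L$ acts on it by conjugation.
So $N$ becomes a unipotent $K$-group $N_K$ acting linearly on $W_K$.
We have $\mbC (\mcW \times R)^L = K (W_K)$.
An element of this field is $N$-invariant if and only if it is $N_K$-invariant, because invariance can be tested after pulling back to the torsor.
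Therefore
\[
\mbC (\mcW \times R)^{\Gamma} = K (W_K)^{N_K}.
\]
By Theorem~\ref{thm:miyata}, this field is purely transcendental over $K$.
\end{proof}

\section{Construction of removable subbundles} \label{sec:sub}

For an even number $k$ and an integer $j$, we define a $k$-dimensional representation of $\SL_2$ by
\[
T_{k, j} := \begin{cases} S_0^{\oplus k}, & \text{if $j$ is even}, \\ S_1^{\oplus k/2}, & \text{if $j$ is odd}. \end{cases}
\]
Then $\Hom (T_{k, j}, S_j)$ is a representation of $\PGL_2$.

\subsection{The semistable case}

\begin{Lem} \label{lem:ss}
Suppose that $\mcU$ is semistable, that $u \ge 4$, and that a general point of $U$ has finite stabilizer in $\rho (H)$.
Then $\mcV$ has a removable subbundle of rank $2 u$.
\end{Lem}

\begin{proof}
Here $\mcV = U \otimes \mcP$, where $\mcP$ is the tautological bundle on $B$, and $\Gamma_0$ is a subgroup of $\rho (H)$.
The bundle $\Hom (T_{2, m}, \mcP)$ is $\PGL_2$-equivariant.
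By Lemmas~\ref{lem:Bfree} and \ref{lem:noname}(2), it has an equivariant rational section whose general value is injective.
Let $\mcK \subset \mcP$ be the image of this section, and put $\Lambda = U \otimes \mcK$.

By Lemma~\ref{lem:Bfree}, the stabilizer of a general point of $\mcV/\Lambda$ lies in $\Gamma_0$.
As a representation of $\Gamma_0$, a fiber of $\mcV/\Lambda$ is $U^{\oplus (u - 2)}$.
The first component of a general vector has finite stabilizer, and no nontrivial element of this finite group fixes a general second component.
\end{proof}

\subsection{The unstable case}

Suppose that $\mcU$ is not semistable.
Then $V^+$ lies in the kernel of $V \to V^-$, and so it lies in every fiber of $\mcV$.
For $v \in V$ we consider the subgroup
\[
\Sigma_v := \{\, g \in \Gamma_0 \mid g v - v \in V^+ \,\}.
\]

\begin{Lem} \label{lem:unst}
Let $k$ be a positive even integer and $s$ a positive integer.
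Suppose that the following hold for a general $v \in V$.
\begin{enumerate}
\item For every $g \in \Sigma_v \setminus \{1\}$, the tensor $g v - v \in U^+ \otimes S_{m'}$ has rank at least $s$.
\item $\dim \Sigma_v < s (m' + 1 - k)$.
\end{enumerate}
Then $\mcV$ has a removable subbundle of rank at least $k$.
\end{Lem}

\begin{proof}
Let $\Omega \subset V \times \Gr (k, S_{m'})$ be the constructible set of pairs $(v, Q)$ such that
\[
g v - v \notin U^+ \otimes Q \quad \text{for all } g \in \Gamma_0 \setminus \{1\}.
\]
Fix a general $v$.
For $g \in \Sigma_v \setminus \{1\}$, the relation $g v - v \in U^+ \otimes Q$ says that $Q$ contains a given subspace of dimension at least $s$.
Such $Q$ form a subset of codimension at least $s (m' + 1 - k)$.
By (2), the union of these subsets over all $g$ is not dense.
Hence $\Omega$ contains a dense open set $\Omega^{\circ}$.

Choose $(v_0, Q_0) \in \Omega^{\circ}$ such that $P (v_0)$ is defined and lies in $B^{\circ}$.
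We apply Lemma~\ref{lem:noname}(2) to $\Hom (T_{k, m'}, S_{m'})$ and take images.
This gives an equivariant rational map
\[
\kappa \colon B \ratmap \Gr (k, S_{m'}) \quad \text{with} \quad \kappa (P (v_0)) = Q_0.
\]
Since $\Omega^{\circ}$ is open, $(v, \kappa (P (v))) \in \Omega^{\circ}$ for a general $v$.

Define an invariant subbundle $\Lambda$ by $\Lambda_P = U^+ \otimes \kappa (P)$.
Suppose that $g \in \Gamma$ fixes the class in $\mcV/\Lambda$ of a general point $(P (v), v)$.
Then $g \in \Gamma_0$ by Lemma~\ref{lem:Bfree}, and $g v - v \in \Lambda_{P (v)}$.
Hence $g = 1$.
\end{proof}

\subsection{A numerical criterion}

\begin{Cond} \label{cond}
Let $r$ be a positive integer.
\begin{enumerate}
\item We have $u \ge 4$, and a general point of $U$ has finite stabilizer in $\rho (H)$.
\item The group $\Gamma_0$ acts generically freely on $V$.
\item Either $\mcU$ is semistable, or $N$ acts generically freely on $V/V^+$.
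\item The group $L$ has a good representation of dimension at most $r$, and $r \le 2 u$.
\end{enumerate}
\end{Cond}

\begin{Prop} \label{prop:num}
If Condition~\ref{cond} holds and $m \ge \max \{u + 4, r + \delta\}$, then $V/\Gamma$ is rational.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:crit}, it is enough to find a removable subbundle of rank at least $r$.
If $\mcU$ is semistable, Lemma~\ref{lem:ss} provides one.

Otherwise we apply Lemma~\ref{lem:unst}, with $s = 1$ and with $k$ the even number in $\{r, r + 1\}$.
Its first assumption is Condition~\ref{cond}(2).
By Condition~\ref{cond}(3), the group $\Sigma_v$ embeds into $\Gamma_0/N$ for a general $v$.
Since $m' \ge m + 1$, we get
\[
\dim \Sigma_v \le \delta < m + 1 - r \le m' + 1 - k. \qedhere
\]
\end{proof}

Conditions (2) and (3) can often be checked on a single fiber.
Choose a splitting of each $E_i$ and trivialize the summands over $\mbA^1$.
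This gives every basis vector, and hence every monomial in $U$, a \textit{weight}, namely the degree of the corresponding summand.
The monomials of maximal weight span $U^+$.
Let $\mathfrak{n} \subset \operatorname{Lie} (H)$ be the space of endomorphisms that strictly increase the weight.

\begin{Lem} \label{lem:fiber}
\begin{enumerate}
\item If $\rho (H)$ acts generically freely on $U$, then Condition~\ref{cond}(2) holds.
\item Suppose that there is $\phi \in U$ such that $D \phi \notin U^+$ for every nonzero $D \in \mathfrak{n}$.
Then Condition~\ref{cond}(3) holds.
\item The assumption of $(2)$ holds if only one of the bundles, say $E$, has rank greater than $1$, and $\mcU$ is a sum of twists of bundles $\Sym^{\ell} E$ with $\ell \ge 3$.
\end{enumerate}
\end{Lem}

\begin{proof}
The bundle $\mcU$ is globally generated.
So for a general $v \in V$ and a general $t \in \mbA^1$, the value $v (t)$ is a general point of $U$.
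This proves (1).

The assumption on $\phi$ in (2) is open, so $v (t)$ satisfies it.
If the unipotent group $N \cap \Sigma_v$ were nontrivial, its Lie algebra would contain some $D \ne 0$ with $D v \in V^+$.
Evaluating at a general $t$ gives a contradiction.

For (3), we take the Fermat form $\sum x_i^{\ell}$ in each summand.
Write $D x_i = \sum_j c_{i j} x_j$.
Then
\[
D \Bigl( \sum_i x_i^{\ell} \Bigr) = \ell \sum_{i, j} c_{i j} x_i^{\ell - 1} x_j.
\]
These monomials are distinct because $\ell \ge 3$.
If $c_{i j} \ne 0$, then $x_i^{\ell - 1} x_j$ has smaller weight than $x_j^{\ell}$, so it does not lie in $U^+$.
\end{proof}

\section{Good representations of small dimension} \label{sec:small}

\begin{Lem} \label{lem:good}
The reductive quotient $\tilde{L}$ of $\Aut (\mbP^1, \bfE)$ has a good representation of dimension at most $\sum n_i^2 + 6$.
\end{Lem}

\begin{proof}
Let $G_j \cong \mcO (a_j)^{\oplus b_j}$ be the Harder--Narasimhan graded pieces of all the $E_i$.
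Then $\tilde{L} = \Aut (\mbP^1, (G_j)_j)$.
Put $A = \bigoplus_j \End (G_j)$.
We have $\dim A \le \sum n_i^2$, and $\tilde{L}$ is an extension of $\PGL_2$ by the unit group $A^{\times}$.

Suppose first that every product $a_j b_j$ is even.
The bundles $\mcO (a)$ with $a$ even and $S_1 \otimes \mcO (a)$ with $a$ odd are $\PGL_2$-equivariant.
Hence every $G_j$ has a $\PGL_2$-linearization, and $\tilde{L} = A^{\times} \rtimes \PGL_2$.
Let $A^{\times}$ act on $A$ by left multiplication and let $\PGL_2$ act on it by conjugation.
Put $R = A \oplus \mfsl_2^{\oplus 2}$.
The orbit of $1 \in A$ is open, and its stabilizer is $\PGL_2$.
So $R$ is generically free, and $R/\tilde{L} \sim \mfsl_2^{\oplus 2}/\PGL_2$ is rational.

Suppose next that some $a_j b_j$ is odd.
Then $\det G_j$ is an equivariant line bundle of odd degree.
Tensoring it with a power of the tangent bundle, we obtain an $\tilde{L}$-linearization of $\mcO (1)$.
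So $\tilde{L}$ acts on $S_1$ and on each space $M_j := \Hom (\mcO (a_j), G_j)$.
This embeds $\tilde{L}$ as a subgroup of codimension $1$ in
\[
L' := \prod_j \GL (M_j) \times \GL (S_1).
\]
Let $\tilde{L}$ act on $R = \bigoplus_j \End (M_j) \oplus \End (S_1)$ by left multiplication.
Then $\dim R = \dim A + 4$, and the action is free on the open subset $L' \subset R$.
The quotient is a unirational curve, so it is rational.
\end{proof}

\begin{Lem} \label{lem:split}
Suppose that the kernel $Z$ of $\Aut (\mbP^1, \bfE) \to \Gamma$ is isomorphic to $\Gm$, and that it acts with weight $1$ on an $\Aut (\mbP^1, \bfE)$-equivariant line bundle of degree $0$.
Then $L$ has a good representation of dimension at most $\sum n_i^2 + 6$.
\end{Lem}

\begin{proof}
The action on the sections of the line bundle is a character which restricts to an isomorphism on the central subgroup $Z$.
Hence $\tilde{L} \cong L \times \Gm$.
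Let $R$ be the representation of $\tilde{L}$ from Lemma~\ref{lem:good}.
It is generically free for $L$.
The map $R/L \ratmap R/\tilde{L}$ is generically a $\Gm$-torsor, so $R/L$ is rational.
\end{proof}

\section{Degrees $1$, $2$ and $3$} \label{sec:123}

A general binary sextic, a general plane quartic and a general cubic surface have no nontrivial projective automorphisms (see \cite{Poonen} for the last two).
Hence $\rho (H)$ acts generically freely on $U$ in each of the three degrees.
By Lemma~\ref{lem:fiber}, parts (1)--(3) of Condition~\ref{cond} hold.
It remains to find $r$.

\subsection{Degree $3$}

The group $\GL_4$ acts faithfully on $\Sym^3 \mbC^4 \otimes \det^{-1}$, since a scalar $t$ acts as $t^{-1}$.
So $\Gamma = \Aut (\mbP^1, E)$, and Lemma~\ref{lem:good} applies.
The numerical data are:
\begin{itemize}
\item $u = 20$, $\delta = 16$ and $r = 22$.
\item $\max \{u + 4, r + \delta\} = 38$.
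\end{itemize}

\subsection{Degree $2$}

Here $\Gamma = \Aut (\mbP^1, E)/\{\pm 1\}$.
The natural homomorphism
\[
\Aut (\mbP^1, E) \to \Aut (\mbP^1, E \otimes (\det E)^{-1})
\]
also has kernel $\{\pm 1\}$.
It is surjective, because the two groups are connected and have the same dimension.
So Lemma~\ref{lem:good} applies to $\Gamma$.
The numerical data are:
\begin{itemize}
\item $u = 15$, $\delta = 9$ and $r = 15$.
\item $\max \{u + 4, r + \delta\} = 24$.
\end{itemize}

\subsection{Degree $1$}

Again $\Gamma = \Aut (\mbP^1, E)/\{\pm 1\}$.
If $E$ is semistable, then
\[
\Gamma \cong (\GL_2/\{\pm 1\}) \times \PGL_2 \cong \Gm \times \PGL_2 \times \PGL_2.
\]
In this case $\mbC \oplus \mfsl_2^{\oplus 2} \oplus \mfsl_2^{\oplus 2}$ is a good representation of dimension $13$.

Otherwise let $E' \subset E$ be the line subbundle of maximal degree, which is invariant.
The homomorphism $\Aut (\mbP^1, E) \to \Aut (\mbP^1, E \otimes E')$ has kernel $\{\pm 1\}$, and it is surjective as before.
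So Lemma~\ref{lem:good} gives a good representation of dimension at most $10$.
The numerical data are:
\begin{itemize}
\item $u = 12$, $\delta = 4$ and $r = 13$.
\item $\max \{u + 4, r + \delta\} = 17$.
\end{itemize}

We have $r \le 2 u$ in all three degrees.
Thus Proposition~\ref{prop:num} proves Theorem~\ref{thm:main2} for $d \le 3$.

\section{Degree $4$} \label{sec:4}

Let $\mcU = \Sym^2 E \otimes F^{\vee}$, and assume that $m \ge 63$.
The kernel of $\Aut (\mbP^1, E, F) \to \Gamma$ is the group $Z$ of pairs of scalars $(t, t^2)$.
It acts with weight $1$ on $\det E \otimes (\det F)^{-1}$, which has degree $0$.
So Lemma~\ref{lem:split} applies, and the numerical data are:
\begin{itemize}
\item $u = 30$, $\delta = 28$ and $r = 35$.
\item $\max \{u + 4, r + \delta\} = 63$.
\end{itemize}
Two things are new in this degree.
The general fiber has automorphisms, and Condition~\ref{cond}(3) fails for some splitting types.

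\subsection{Generic freeness}

A general pencil of quadrics in $5$ variables can be diagonalized, and its $5$ singular members admit no projective symmetry.
Hence the stabilizer of a general point of $U$ in $\GL_5 \times \GL_2$ consists of the pairs $(t \sigma, t^2)$, where $\sigma$ changes the signs of some of the diagonalizing coordinates.
In particular Condition~\ref{cond}(1) holds.

\begin{Lem} \label{lem:4free}
The group $\Gamma_0$ acts generically freely on $V$.
\end{Lem}

\begin{proof}
Let $g \ne 1$ fix a general $v$.
The eigenvalues of an automorphism of $E$ are constant along $\mbP^1$.
By the description of the stabilizers above, $g$ is therefore represented by a pair $(\sigma, 1)$, where $\sigma \ne \pm 1$ is an involution of $E$.
Such involutions form finitely many conjugacy classes in $\Aut (E)$.
So it suffices to show that the dimension of each class is smaller than the codimension of the fixed space of $\sigma$ in $V$.

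Write $E = E_+ \oplus E_-$ for the eigenbundles of $\sigma$.
The dimension and the codimension in question are
\[
\dim \Hom (E_+, E_-) + \dim \Hom (E_-, E_+) \quad \text{and} \quad h^0 (E_+ \otimes E_- \otimes F^{\vee}).
\]
A pair of summands $\mcO (a) \subset E_+$ and $\mcO (b) \subset E_-$ contributes at most $|a - b| + 2$ to the first number.
Since $a + b = 2 \min \{a, b\} + |a - b|$, it contributes at least $2 (m + 1 + |a - b|)$ to the second.
\end{proof}

\subsection{Rationality}

\begin{Lem} \label{lem:4a}
If $E$ is not semistable, or if $F$ is semistable, then $V/\Gamma$ is rational.
\end{Lem}

\begin{proof}
By Proposition~\ref{prop:num} and Lemma~\ref{lem:4free}, it suffices to verify the assumption of Lemma~\ref{lem:fiber}(2).
Take
\[
\phi = \Bigl( \sum x_i^2, \ \sum \lambda_i x_i^2 \Bigr) \quad \text{with all } \lambda_i \ne 0,
\]
and let $0 \ne D = (D_E, D_F) \in \mathfrak{n}$.
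Note that $D_F \phi$ involves only squares of the variables.

If $D_E \ne 0$, then $D \phi$ contains a monomial $x_i x_j$ in which $x_i$ has smaller weight than $x_j$.
So $D \phi \notin U^+$.

If $D_E = 0$, then $D_F \ne 0$.
So $F$ is not semistable, and by assumption neither is $E$.
One component of $D \phi$ contains all five squares, and their weights are not all equal.
So again $D \phi \notin U^+$.
\end{proof}

\begin{Lem} \label{lem:4b}
If $E$ is semistable and $F$ is not, then $V/\Gamma$ is rational.
\end{Lem}

\begin{proof}
Write $m' = m + j$ with $j > 0$.
An element of $V$ is a pair
\[
v = (q_1, q_2) \in (\Sym^2 \mbC^5 \otimes S_m) \oplus (\Sym^2 \mbC^5 \otimes S_{m + j}),
\]
and $V^+$ is the second summand.
Let $v$ be general.
The tensor $q_1$ has rank $15$, so an element of $\Sigma_v$ acts trivially on $U^-$.
Hence $\Sigma_v$ consists of the maps
\[
g \colon (q_1, q_2) \mapsto (q_1, c q_2 + p q_1), \qquad c \in \mbC^{\times}, \ p \in S_j,
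\]
and $\dim \Sigma_v = j + 2$.

For $g \ne 1$, the tensor $g v - v = (c - 1) q_2 + p q_1$ is nonzero.
If it had rank $1$, then one fixed quadric would belong to the pencil $\langle q_1 (t), q_2 (t) \rangle$ for all general $t$.
This is impossible, since the pencils over two general points span a $4$-dimensional space.
So the rank is at least $2$.

We have $j + 2 < 2 (m + j - 35)$.
Thus Lemma~\ref{lem:unst} applies with $s = 2$ and $k = 36$, and we conclude by Proposition~\ref{prop:crit}.
\end{proof}

Lemmas~\ref{lem:4a} and \ref{lem:4b} give the case $d = 4$ of Theorem~\ref{thm:main2}.
This completes the proofs of Theorems~\ref{thm:main2} and \ref{thm:main}.

\section{Fibrations in hypersurfaces} \label{sec:hyp}

We keep the assumptions of Theorem~\ref{thm:hyp}.
Put $\bfE = (E, M)$ and $\mcU = \Sym^{\ell} E \otimes M$, so that the space in question is $V/\Gamma$.
The kernel $Z$ of $\Aut (\mbP^1, \bfE) \to \Gamma$ consists of the pairs of scalars $(t, t^{-\ell})$.
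We have $u = \binom{n + \ell - 1}{\ell}$ and $\delta = n^2$.

Since $(n, \ell) \ne (3, 3)$, a general hypersurface of degree $\ell$ in $\mbP^{n - 1}$ has no nontrivial projective automorphisms (see \cite{Poonen}).
By Lemma~\ref{lem:fiber}, parts (1)--(3) of Condition~\ref{cond} hold.

\begin{Lem} \label{lem:hypgood}
In each case of Theorem~\ref{thm:hyp}, the group $L$ has a good representation of dimension at most $\min \{2 n^2 + 7, 2 u\}$.
\end{Lem}

\begin{proof}
Suppose that we are in case (1).
Then $Z$ acts with weight $1$ on a suitable product of powers of $M$ and of the determinants of the graded pieces of $E$.
Replacing $(E, M)$ by $(E (c), M (- \ell c))$ changes neither $\mcU$ nor $\Gamma$, and it adds $c$ to the degree of this line bundle.
So we may assume that the degree is $0$.
Lemma~\ref{lem:split} then gives a good representation of dimension at most $n^2 + 7 \le 2 u$.

If we are in case (2) or (3) but not in case (1), then $n \mid \ell$.
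Moreover either $E$ is semistable, or $n = 4$ and $E$ has two graded pieces of rank $2$.

Suppose that $E$ is semistable.
Since $n \mid \ell$, we have $L \cong \PGL_n \times \Aut (\mbP^1, \mcO (m))$.
The field of invariants of pairs of $n \times n$ matrices under conjugation is rational for $n = 3, 4$ by Formanek \cite{For3}, \cite{For4}, and for $n = 5$ by Belmans \cite{Belmans}.
So these pairs form a good representation of the first factor.
The second factor has one of dimension at most $7$ by Lemma~\ref{lem:good}.
The sum has dimension at most $2 n^2 + 7$.
This is at most $2 u$, because $u \ge 28, 35, 126$ for $n = 3, 4, 5$, respectively.

Finally, suppose that $n = 4$ and that the graded pieces of $E$ are $G_i = M_i \otimes \mcO (a_i)$ with $\dim M_i = 2$, for $i = 1, 2$.
Then $L$ is the group of those automorphisms of
\[
\bigl( \mbP^1, \ M_1^{\vee} \otimes M_2 \otimes \mcO (c), \ \mcO (c') \bigr)
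\]
which respect the tensor factors, where $c = a_2 - a_1$ and $\mcO (c') = M \otimes (\det G_1)^{\ell/2}$.
The group does not change if we tensor either bundle with the tangent bundle, or the first bundle with the second.
So we may assume that $c = 0$ or that $(c, c') = (1, 0)$.

If $c = 0$, then $L$ is the product of $(\GL (M_1) \times \GL (M_2))/\Gm$ and $\Aut (\mbP^1, \mcO (c'))$.
The first factor has an open orbit in $\Hom (M_1, M_2)$ with stabilizer $\PGL_2$.
Hence $\Hom (M_1, M_2) \oplus \mfsl (M_1)^{\oplus 2}$ is a good representation of it, and $L$ has one of dimension at most $17$.

If $(c, c') = (1, 0)$, then $L = G \times \Gm$, where $G$ is the image of $\GL_2^3$ in $\GL (M_1^{\vee} \otimes M_2 \otimes S_1)$.
A general $2 \times 2 \times 2$ tensor is uniquely a sum of two decomposable tensors.
Its orbit is open, and its stabilizer is $\Gm^2 \rtimes \mathbb{Z}/2$.
The space $\mfsl (M_1) \oplus \mfsl (M_2)$ has coordinates $x_{\pm}, y_{\pm}, z, z'$ in which this stabilizer acts as follows.
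The torus $\Gm^2$ has weights $(\pm 1, 0)$ on $x_{\pm}$ and $(0, \pm 1)$ on $y_{\pm}$, and it fixes $z, z'$.
The involution exchanges $x_+$ with $x_-$ and $y_+$ with $y_-$, and it changes the signs of $z, z'$.
This action is generically free, and its field of invariants is $\mbC (x_+ x_-, y_+ y_-, z^2, z z')$.
Therefore
\[
(M_1^{\vee} \otimes M_2 \otimes S_1) \oplus \mfsl (M_1) \oplus \mfsl (M_2) \oplus \mbC
\]
is a good representation of $L$ of dimension $15$.
\end{proof}

By Lemma~\ref{lem:hypgood}, Condition~\ref{cond}(4) holds for some $r$ with $r + \delta \le 3 n^2 + 7$.
Theorem~\ref{thm:hyp} now follows from Proposition~\ref{prop:num}.

\end{document}
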